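\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OML}{\mathsf{OML}}
\newcommand{\MOL}{\mathsf{MOL}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\LQ}{\mathbb{L}(\mathbb{Q}^3)}
\newcommand{\To}{\Rightarrow}
\newcommand{\tGamma}{\tilde{\Gamma}}
\newcommand{\tDelta}{\tilde{\Delta}}
\newcommand{\rev}{\mathrm{rev}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Quantum Logic: Semi-analytic Rules and the Failure of Craig Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that orthomodular logic, the standard propositional quantum logic, lacks the Craig Interpolation Property, CIP. The counterexample has four variables. It holds in every orthomodular lattice, but has no interpolant even in the logic of the subspaces of $\mathbb{Q}^3$. We also determine the logics with the CIP in three families: the logics of modular ortholattices, of orthomodular lattices of bounded height, and of projection lattices of von Neumann algebras. In each family, classical logic is the only one. We then address the old problem of finding a cut-free sequent calculus for orthomodular logic. We define two families of \emph{semi-analytic} calculi for non-distributive logics, and show that a logic with such a calculus has the CIP. Hence, none of the non-classical logics above has one, even if infinitely many rules are allowed.
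\end{abstract}

\section{Introduction}

A cut-free sequent calculus is usually the starting point for the proof theory of a logic. Quantum logic, which goes back to Birkhoff and von Neumann \cite{BvN}, has long resisted this treatment. Its standard form is \emph{orthomodular logic}, $\OML$. If the orthomodular law is dropped, the resulting \emph{orthologic} has cut-free calculi \cite{SM,Nis94} and enjoys the Craig Interpolation Property (CIP) \cite{Miy,GGK}. For $\OML$ itself, proof systems have been proposed for over four decades, from those of Nishimura \cite{Nis80} and Cutland and Gibbins \cite{CG} to the recent ones in \cite{FLPS,Kor,KK}. Yet no analogue of the cut-free calculi for orthologic has been found. It is natural to suspect that none exists.

Universal proof theory offers a way to prove such a claim. One fixes a general form of rules, shows that the form forces a property of the logic, and then refutes the property. This strategy is due to Iemhoff \cite{Iem}. Akbar Tabatabai and Jalali \cite{AJ} developed it for their \emph{semi-analytic} rules, with the CIP as the property; see \cite{GJK} for a survey. Their version of Maehara's argument \cite{Mae} rests on two features of a rule:
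\begin{itemize}
\item the active formulas use only the variables of the main formula, and
\item the contexts are free, so the rule can be applied again with interpolants in their place.
\end{itemize}

There are two obstacles to using this idea for quantum logic. The smaller one is that \cite{AJ} works above the substructural logic $\mathsf{FL_e}$, where the comma is a commutative residuated operation, and the meet of a non-distributive lattice is not residuated. The serious one is that, as far as we know, it has been open whether $\OML$ has the CIP. The closest result is the theorem of Bruns and Harding \cite{BH} that orthomodular lattices lack the amalgamation property. This does not by itself decide the question. A failure of amalgamation concerns inferences from the hypotheses describing two algebras, while the CIP concerns a single inequality with no hypotheses. The usual passage between the two needs a local deduction theorem, which is not available for $\OML$.

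In this paper, we remove both obstacles. Write $x\to y$ for $\neg x\vee(x\wedge y)$ and set
\[
\sigma(e,a,b,p):=\bigl((e\to p)\to a\bigr)\wedge\bigl(\neg(e\wedge p)\to b\bigr).
\]
Our main result is that the sequent
\[
\sigma(e,a,b,p)\To\neg\sigma(\neg e,\neg a,\neg b,q) \tag{$\star$}
\]
belongs to $\OML$ and has no interpolant, even when $a$ and $b$ are identified. Roughly speaking, its two sides construct the sum of two linear maps, each with its own auxiliary subspace, and an interpolant would have to construct the sum without one. The use of projective geometry to refute interpolation goes back to Urquhart's work on relevant logics \cite{Urq}. The difficulty specific to our setting is to compare the two constructions without the modular law.

We then go beyond the single logic $\OML$. We show that classical logic is the only logic with the CIP among the consistent extensions of the modular logic of Birkhoff and von Neumann, among the logics of bounded height, and among the logics of classes of von Neumann algebras.

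Finally, we adapt semi-analytic rules to the two readings of the comma used in quantum logic: as a lattice operation, and as a sequence of projections. In both cases, a semi-analytic calculus implies the CIP. Hence, $\OML$ and the non-classical logics just listed have no such calculus. Like any result of this kind, this last one is relative to the form of the rules. Example \ref{non} describes what lies outside that form.

\section{Preliminaries}

In this section, we recall the facts on orthomodular lattices that we need. They can be found in \cite{Kal}. \emph{Formulas} are built from variables and the constants $0,1$ by $\wedge,\vee,\neg$. The set of the variables of $\phi$ is denoted by $V(\phi)$. A \emph{sequent} is an expression $\phi\To\psi$. We set $\bigwedge\emptyset=1$ and $\bigvee\emptyset=0$.

An \emph{ortholattice} is a bounded lattice with an order-reversing involution $x\mapsto x'$ such that $x\wedge x'=0$. We regard formulas as ortholattice terms, reading $\neg x$ as $x'$. An ortholattice is \emph{orthomodular} if $x\leq y$ implies $y=x\vee(x'\wedge y)$. Every modular ortholattice is orthomodular. The \emph{height} of a lattice is the supremum of the numbers $k$ for which it has a chain $x_0<\dots<x_k$. By $\LQ$, we mean the modular ortholattice of the subspaces of $\mathbb{Q}^3$ with the usual inner product.

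\begin{dfn}
A sequent $\phi\To\psi$ is \emph{valid} in a class of ortholattices if $\phi\leq\psi$ holds under every valuation in every member of the class. A \emph{quantum logic} is the set $L$ of the sequents valid in a non-trivial variety $\calV_L$ of orthomodular lattices. The logics of all orthomodular lattices, all modular ortholattices and all Boolean algebras are denoted by $\OML$, $\MOL$ and $\CPC$, respectively.
\end{dfn}

\begin{dfn}
An \emph{interpolant} for $\phi\To\psi$ in $L$ is a formula $\theta$ such that $\phi\To\theta$ and $\theta\To\psi$ are in $L$ and $V(\theta)\subseteq V(\phi)\cap V(\psi)$. The logic $L$ has the \emph{CIP} if each of its sequents has an interpolant in $L$.
\end{dfn}

In an orthomodular lattice, write $x\perp y$ for $x\leq y'$. We say that $x$ \emph{commutes} with $y$ if $x=(x\wedge y)\vee(x\wedge y')$. The \emph{Sasaki projection} and the \emph{Sasaki implication} are
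\[
\pi_c(x):=c\wedge(c'\vee x),\qquad c\to y:=c'\vee(c\wedge y).
\]
In $\LQ$, these are the image of $x$ and the preimage of $y$ under the orthogonal projection onto $c$. We use the following standard facts.

\begin{itemize}
\item[(O1)] Commutation is symmetric, and comparable or orthogonal elements commute. Pairwise commuting elements generate a Boolean subalgebra. If one of three elements commutes with the other two, the three generate a distributive sublattice (the Foulis--Holland theorem).
\item[(O2)] The interval $[0,c]$ is an orthomodular lattice with the complement $x\mapsto x'\wedge c$. The elements commuting with $c$ form a subalgebra $Z(c)$, and $x\mapsto x\wedge c$ is a homomorphism from $Z(c)$ onto $[0,c]$. Hence, every variety is closed under taking such intervals.
\item[(O3)] $\pi_c(x)\leq y$ iff $x\leq c\to y$. Equivalently, $\pi_c(x)\perp y$ iff $x\perp\pi_c(y)$.
\end{itemize}

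By (O3), $x\leq y$ iff $x\to y=1$. Therefore, the CIP is the same as interpolation for the valid Sasaki implications. The next lemma belongs to the classical theory of Sasaki projections \cite{Fou}. We include its short proof.

\begin{lem}\label{sasaki}
In any orthomodular lattice:
\begin{itemize}
\item[$(i)$] if $c$ and $d$ commute, then $\pi_c(\pi_d(x))=\pi_{c\wedge d}(x)$;
\item[$(ii)$] $x\leq\pi_c(x)\vee\pi_{c'}(x)$.
\end{itemize}
\end{lem}
\begin{proof}
For $(i)$, the element $d$ commutes with both $c'$ and $d'\vee x$. By (O1),
\begin{align*}
c\wedge\bigl(c'\vee(d\wedge(d'\vee x))\bigr)&=c\wedge(c'\vee d)\wedge(c'\vee d'\vee x)\\
&=c\wedge d\wedge\bigl((c\wedge d)'\vee x\bigr).
\end{align*}
For $(ii)$, set $u=\pi_c(x)\leq c$ and $v=\pi_{c'}(x)\leq c'$. By (O3), we have $x\leq(c'\vee u)\wedge(c\vee v)$. As $u,v,c$ pairwise commute, the right side can be computed in a Boolean algebra, where it equals $u\vee v$.
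\end{proof}

\section{Quantum logics without interpolation}

In this section, we first prove $(\star)$ and show that it has no interpolant. Then, we treat the logics of bounded height. Finally, we combine the two arguments to cover all extensions of $\MOL$.

\subsection{The counterexample}

\begin{thm}\label{valid}
The sequent $(\star)$ is valid in every orthomodular lattice.
\end{thm}
\begin{proof}
Fix elements $e,a,b,p,q$. As $(\star)$ depends on $p$ and $q$ only through $e\wedge p$ and $e'\wedge q$, we may assume $p\leq e$ and $q\leq e'$. We must show $x\perp y$, where
\[
x=\bigl((p\vee e')\to a\bigr)\wedge(p'\to b),\qquad
y=\bigl((q\vee e)\to a'\bigr)\wedge(q'\to b').
\]
The elements $e,p,q$ pairwise commute. Set $r=p\vee q$. In the Boolean algebra that they generate, we have
\[
(q\vee e)\wedge(p\vee e')=r,\qquad q'\wedge p'=r'.
\]
By (O3), $\pi_{p\vee e'}(x)\leq a$ and $\pi_{q\vee e}(y)\leq a'$. Thus, $\pi_{p\vee e'}(x)\perp\pi_{q\vee e}(y)$. Using (O3) again and Lemma \ref{sasaki}$(i)$, we get
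\[
\pi_r(x)=\pi_{q\vee e}(\pi_{p\vee e'}(x))\perp y.
\]
In the same way, $\pi_{p'}(x)\leq b$ and $\pi_{q'}(y)\leq b'$ give
\[
\pi_{r'}(x)=\pi_{q'}(\pi_{p'}(x))\perp y.
\]
By Lemma \ref{sasaki}$(ii)$, $x\leq\pi_r(x)\vee\pi_{r'}(x)\leq y'$.
\end{proof}

To test a possible interpolant, we evaluate it in an interval. The complement of the interval serves as the auxiliary space, first for the left side of $(\star)$ and then for the right side.

\begin{lem}\label{bounds}
Let $\theta(e,a,b)$ be an interpolant for $(\star)$ in $L$. Let $K\in\calV_L$, and let $e_1,e_2,e_3\in K$ be pairwise orthogonal with join $1$. Set $n=e_1\vee e_2$, and write $x^\circ=x'\wedge n$ for $x\leq n$. Take $a,b\leq n$, and let $m$ be the value of $\theta(e_1,a,b)$ in the ortholattice $[0,n]$. Then, for any $p,q\in K$,
\begin{align}
\sigma(e_1\vee e_3,\ a\vee e_3,\ b\vee e_3,\ p)&\leq m\vee e_3, \label{left}\\
\sigma(e_2\vee e_3,\ a^\circ\vee e_3,\ b^\circ\vee e_3,\ q)&\leq m^\circ\vee e_3. \label{right}
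\end{align}
\end{lem}
\begin{proof}
Note that $e_3=n'$. For any $x\leq n$, both $x$ and $x\vee e_3$ are in $Z(n)$, and the homomorphism of (O2) maps both to $x$. Moreover, $x'=x^\circ\vee e_3$. Now, compute in $K$ the values
\[
w_1=\theta(e_1\vee e_3,a\vee e_3,b\vee e_3),\qquad w_2=\theta(e_1,a,b).
\]
They are in $Z(n)$ and satisfy $w_1\wedge n=w_2\wedge n=m$. Hence, $w_1\leq m\vee e_3$ and $m\leq w_2$. As $\theta$ is an interpolant, the left side of \eqref{left} is below $w_1$, which proves \eqref{left}. For the same reason, $\sigma(e_1',a',b',q)\leq w_2'\leq m'$, which is \eqref{right}.
\end{proof}

\begin{thm}\label{rational}
If $L$ is a quantum logic and $\LQ\in\calV_L$, then $(\star)$ has no interpolant in $L$. In particular, $\OML$ does not have the CIP.
\end{thm}
\begin{proof}
Assume that there is an interpolant. Apply Lemma \ref{bounds} to $K=\LQ$, its coordinate lines $e_1,e_2,e_3$, and
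\[
a=b=\langle(1,1,0)\rangle,\qquad p=\langle(1,0,1)\rangle,\qquad q=\langle(0,1,1)\rangle.
\]
Then, $a^\circ=\langle(1,-1,0)\rangle$. The set $\{0,e_1,e_2,a,a^\circ,n\}$ is a subalgebra of $[0,n]$. Hence, it contains $m$.

The left side of \eqref{left} consists of the vectors whose orthogonal projections onto $p\vee e_2$ and onto $p'$ both lie in $a\vee e_3$. For the vector $(2,1,0)$, these projections are $(1,1,1)$ and $(1,1,-1)$. Thus, $(2,1,0)\in m\vee e_3$, and so $(2,1,0)\in m$. The only one of the six subspaces containing this vector is $n$. Therefore, $m=n$ and $m^\circ=0$.

The left side of \eqref{right} consists of the vectors whose projections onto $q\vee e_1$ and onto $q'$ both lie in $a^\circ\vee e_3$. For the vector $(1,-2,0)$, these projections are $(1,-1,-1)$ and $(1,-1,1)$. Thus, $(1,-2,0)\in m^\circ\vee e_3=e_3$, which is false.
\end{proof}

\begin{rem}
All the valuations used in this proof give the same value to $a$ and $b$. Hence, the four-variable sequent $\sigma(e,a,a,p)\To\neg\sigma(\neg e,\neg a,\neg a,q)$ has no interpolant either.
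\end{rem}

\subsection{Logics of bounded height}

A quantum logic $L$ has \emph{bounded height} if, for some natural number $k$, the variety $\calV_L$ is generated by its members of height at most $k$. For instance, the logic of any non-trivial finite orthomodular lattice has bounded height.

\begin{thm}\label{height}
No quantum logic $L\neq\CPC$ of bounded height has the CIP.
\end{thm}
\begin{proof}
Take the least $k$ as above. Some equation $\phi=\psi$ holds in all members of $\calV_L$ of height less than $k$ and fails in $\calV_L$. By orthomodularity, it is equivalent to $\tau=0$, where $\tau=(\phi\vee\psi)\wedge\neg(\phi\wedge\psi)$.

Let $e,p$ be fresh variables. Obtain $\tau^e$ from $\tau$ by recursively replacing each variable $q$ by $q\wedge e$, the constant $1$ by $e$, and each $\neg\chi$ by $\neg\chi^e\wedge e$. Every value of $\tau^e$ is a value of $\tau$ in the interval $[0,e]$. Set
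\[
\kappa:=e\wedge\neg\bigl((e\wedge p)\vee(e\wedge\neg p)\bigr).
\]
By orthomodularity, $\kappa=0$ iff $e$ commutes with $p$.

We claim that $\kappa\To\neg\tau^e$ is in $L$. It is enough to check this in a member of $\calV_L$ of height at most $k$. If $e=1$, then $\kappa=0$. If $e\neq1$, then $[0,e]$ is a member of $\calV_L$ of height less than $k$, and hence $\tau^e=0$.

An interpolant $\theta$ contains at most the variable $e$, so it is equivalent to one of $0,\neg e,e,1$. As $L\neq\CPC$, some member of $\calV_L$ has two non-commuting elements. For them, $0\neq\kappa\leq e$, which excludes $0$ and $\neg e$. Therefore, $\theta$ has the value $1$ when $e=1$. Now, $\theta\To\neg\tau^e$ implies that $\tau=0$ holds in $\calV_L$, a contradiction.
\end{proof}

\subsection{Modular logics}

Two elements of a modular ortholattice are \emph{perspective}, written $x\sim y$, if they have a common complement. Equivalently, there is $c$ such that $x\wedge c=y\wedge c=0$ and $x\vee c=y\vee c$. If $x\perp y$ and $x\sim y$, they have a common complement in $[0,x\vee y]$, which we call an \emph{axis} for $x,y$. Finitely many elements are \emph{independent} if each of them meets the join of the others in $0$. Pairwise orthogonal elements are independent. We need the following results. For (M1), (M2) and (M4), see \cite{vN}, and for (M3), see \cite{Kal}.

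\begin{itemize}
\item[(M1)] If $x\sim y$ and $0\neq x_1\leq x$, then $x_1\sim y_1$ for some $0\neq y_1\leq y$.
\item[(M2)] If $x,y,z$ are independent and $x\sim y\sim z$, then $x\sim z$.
\item[(M3)] Taking the class of $0$ gives an order isomorphism between the congruences and the \emph{$p$-ideals}, i.e., the lattice ideals closed under perspectivity.
\item[(M4)] (The coordinatization theorem.) If the top of a complemented modular lattice is the join of four independent pairwise perspective elements, the lattice is isomorphic to the lattice of the principal right ideals of a regular ring. In particular, it is a lattice of subgroups of an abelian group, with $\{0\}$, intersection and sum as its bottom, meet and join.
\end{itemize}

By a \emph{$k$-frame}, we mean $k$ non-zero, pairwise orthogonal and pairwise perspective elements. The next lemma is a variant of a standard fact; compare \cite{Jon}.

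\begin{lem}\label{frame}
A subdirectly irreducible modular ortholattice of height at least $4$ contains a $4$-frame.
\end{lem}
\begin{proof}
Write $xRy$ if $x_1\sim y_1$ for some non-zero $x_1\leq x$ and $y_1\leq y$.

First, we show that $x\sim y\sim z$ implies $xRz$, for non-zero $x,y,z$. If two of the three elements have a non-zero meet, this follows from (M1). Otherwise, set $w=y\wedge(x\vee z)$. If $w=0$, the elements are independent and (M2) applies. If $w\neq0$, set $x_1=x\wedge(w\vee z)$ and $z_1=z\wedge(w\vee x)$. Both meet $w$ in $0$, and by modularity
\[
x_1\vee w=(w\vee x)\wedge(w\vee z)=z_1\vee w.
\]
Hence, $x_1\sim z_1$. Moreover, $x_1\vee z=w\vee z\neq z$, so $x_1$, and therefore $z_1$, is non-zero. Together with (M1), this shows that $xRy$ and $y\sim z$ imply $xRz$.

Second, $xR(y\vee z)$ implies $xRy$ or $xRz$. Replacing $z$ by a complement of $y\wedge z$ in $[0,z]$, we may assume $y\wedge z=0$. Take a non-zero $w\leq y\vee z$ perspective to an element below $x$. If $w\wedge y\neq0$, then $xRy$ by (M1). Otherwise, $y$ witnesses $w\sim z\wedge(w\vee y)$, and $xRz$ follows from the first step.

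Consequently, for $x\neq0$, the set $I_x=\{y\mid\text{not }xRy\}$ is a $p$-ideal, and $x\notin I_x$. By (M3), there is a least non-zero $p$-ideal $M$. If $0\neq x\in M$, then $M\not\subseteq I_x$ and hence $I_x=\{0\}$. In other words, $xRy$ for every $y\neq0$.

A chain $x_0<\dots<x_4$ gives non-zero pairwise orthogonal elements $y_i=x_i\wedge x_{i-1}'$, for $1\leq i\leq4$. By the previous paragraph and the closure of $M$ under perspectivity, there is a non-zero element of $M$ below $y_1$. Shrinking it three times and using (M1), we find $0\neq e_1\leq y_1$ and $e_i\leq y_i$ with $e_1\sim e_i$, for $i=2,3,4$. By (M2), these elements form a $4$-frame.
\end{proof}

\begin{thm}\label{modular}
No quantum logic $L\neq\CPC$ extending $\MOL$ has the CIP.
\end{thm}
\begin{proof}
Assume that $L$ has the CIP, and let $\theta$ be an interpolant for $(\star)$. A variety is generated by its subdirectly irreducible members. Hence, by Theorem \ref{height}, $\calV_L$ has such a member of height at least $4$. By Lemma \ref{frame}, this member contains a $4$-frame. Apply (M4) to the interval below the join of the frame, and let $K\in\calV_L$ be the interval below the join of three of the frame elements. Thus, $K$ is a lattice of subgroups, and it has a $3$-frame with join $1$.

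Let $e_1,e_2,e_3$ be any $3$-frame of $K$ with join $1$. The top of $K$ is the direct sum of these three groups. An axis for $e_1,e_2$ is the graph $\{u+Au\mid u\in e_2\}$ of an isomorphism $A:e_2\to e_1$. Its orthocomplement in $[0,e_1\vee e_2]$ is again an axis, as this orthocomplementation exchanges $e_1$ and $e_2$.

\medskip
\noindent\emph{Claim.} For any such frame and any axis $a=\{u+Au\mid u\in e_2\}$ for $e_1,e_2$, the orthocomplement of $a$ in $[0,e_1\vee e_2]$ is $\{u-Au\mid u\in e_2\}$.

\medskip
To prove the claim, use Lemma \ref{bounds} with $b=a^\circ$, an axis $p$ for $e_1,e_3$ and an axis $q$ for $e_2,e_3$. Let $b$ be the graph of $B$. The set $\{0,e_1,e_2,a,b,n\}$ is a subalgebra of $[0,n]$, so it contains $m$. Set $\bar p=p'\wedge(e_1\vee e_3)$, which is another axis for $e_1,e_3$. The left side of \eqref{left} is
\[
\Bigl(\bar p\vee\bigl((p\vee e_2)\wedge(a\vee e_3)\bigr)\Bigr)\wedge
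\Bigl(p\vee\bigl((\bar p\vee e_2)\wedge(b\vee e_3)\bigr)\Bigr).
\]
For $u\in e_2$, choose $v\in p$ and $\bar v\in\bar p$ whose $e_1$-components are $Au$ and $Bu$, respectively. Then,
\[
u+v\in(p\vee e_2)\wedge(a\vee e_3),\qquad u+\bar v\in(\bar p\vee e_2)\wedge(b\vee e_3).
\]
Hence, $u+v+\bar v$ belongs to the left side of \eqref{left}, and so to $m\vee e_3$. Deleting its $e_3$-component, we get
\[
u+Au+Bu\in m,\quad\text{for every }u\in e_2.
\]
In particular, $m\neq0$ and $m\neq e_1$. The same computation for \eqref{right}, with $e_1$ and $e_2$ exchanged, shows that every element of $e_1$ is the $e_1$-component of an element of $m^\circ$. Thus, $m^\circ\neq0$ and $m\neq n$. The remaining values $e_2,a,b$ are the graphs of $0,A,B$. Therefore, $A+B\in\{0,A,B\}$. As $A$ and $B$ are non-zero, $B=-A$. This proves the claim.

Now, fix such a frame, an axis $a$ for $e_1,e_2$ and an axis $p$ for $e_1,e_3$. Write
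\[
a=\{w+Cw\mid w\in e_1\},\qquad p=\{w+Dw\mid w\in e_1\},
\]
where $C:e_1\to e_2$ and $D:e_1\to e_3$ are isomorphisms. By the claim for the frame $e_3,e_1,e_2$, we have $\bar p=\{w-Dw\mid w\in e_1\}$. Consider the elements
\begin{align*}
g&=(a\vee e_3)\wedge(p\vee e_2)=\{w+Cw+Dw\mid w\in e_1\},\\
\bar g&=(a\vee e_3)\wedge(\bar p\vee e_2)=\{w+Cw-Dw\mid w\in e_1\}.
\end{align*}
The element $g$ is an axis for $e_3,a$, and $e_1$ is an axis for $a,a^\circ$. By (M2), $e_3,a,a^\circ$ is a $3$-frame with join $1$. The claim for this frame and the axis $g$ gives $g\perp\bar g$. We also have $p\perp\bar g$, since $\bar g\leq\bar p\vee e_2$. Finally, $e_2\leq g\vee p$, since $Cw=(w+Cw+Dw)-(w+Dw)$. It follows that $e_2\perp\bar g$, i.e., $\bar g\leq e_1\vee e_3$. Hence, $C=0$, a contradiction.
\end{proof}

\section{Semi-analytic Calculi}

We now specify the calculi to which the failure of the CIP applies. The definitions are adapted from \cite{AJ}. There are two families, one for each reading of the comma.

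\subsection{Two-sided calculi}

\emph{Contexts} are new symbols $X,X_1,X_2,\dots$. A \emph{rule} consists of finitely many premises and a conclusion, all of which are sequents that may contain contexts. Its \emph{instances} are obtained by substituting arbitrary formulas for the contexts. A \emph{two-sided calculus} is any set of rules. A rule that is schematic in its formulas is regarded as a set of rules, one for each choice of the formulas. Proofs are finite trees of instances. The calculus is \emph{for} $L$ if its provable sequents are exactly those of $L$.

\begin{dfn}\label{twosided}
Let $F(X_1,\dots,X_n)$, where $n\geq0$, be built from $X_1,\dots,X_n$ and $0,1$ by $\wedge,\vee,\neg$. Assume that each $X_i$ occurs in $F$, and is either \emph{positive} (always under an even number of negations) or \emph{negative} (always under an odd number). A \emph{left semi-analytic rule} has the form
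\[
\frac{\{\mu_{ir}\To X_i\}_{r,\ X_i\text{ positive}}\qquad\{X_i\To\mu_{ir}\}_{r,\ X_i\text{ negative}}\qquad S_1\ \cdots\ S_l}{\mu\To F(X_1,\dots,X_n)}
\]
where $r$ ranges over a possibly empty finite set depending on $i$, the formulas satisfy $V(\mu_{ir})\subseteq V(\mu)$, and the \emph{side premises} $S_1,\dots,S_l$ are arbitrary sequents without contexts. A \emph{right semi-analytic rule} is obtained by exchanging the two sides of every sequent in a left one.

A \emph{converse rule} is any rule with a conclusion $\phi\To\psi$ and with $\psi\To\phi$ among its premises. A \emph{focused axiom} is a sequent $\phi\To\psi$ such that $V(\phi)\subseteq V(\psi)$ or $V(\psi)\subseteq V(\phi)$. A two-sided calculus is \emph{semi-analytic} if it consists of rules and axioms of these forms.
\end{dfn}

\begin{exam}
The cut-free calculi for orthologic are assembled from the identity axioms, and from rules such as the following and their duals:
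\[
\frac{\phi\To X}{\phi\wedge\psi\To X}\qquad
\frac{\phi\To X\quad\psi\To X}{\phi\vee\psi\To X}\qquad
\frac{\phi\To X}{\neg\neg\phi\To X}
\]
\[
\frac{X\To\phi}{\neg\phi\To\neg X}\qquad
\frac{\phi\To\neg\phi}{\phi\To X}
\]
All of these are semi-analytic. Two natural ways to add the orthomodular law are
\[
\frac{\phi\To\psi\quad\neg\phi\wedge\psi\To0}{\psi\To\phi}\qquad\qquad
\frac{\psi\To X}{\phi\wedge(\phi\to\psi)\To X}
\]
The first, a form of the rule of \cite{Nis80}, is a converse rule. The second is left semi-analytic. The cut
\[
\frac{\phi\To\chi\quad\chi\To\psi}{\phi\To\psi}
\]
is an instance of a semi-analytic rule whenever $V(\chi)\subseteq V(\phi)$ or $V(\chi)\subseteq V(\psi)$. Thus, such cuts on subformulas of the conclusion are allowed.
\end{exam}

\begin{rem}
Having one formula on each side is only a notational choice. A calculus with sequents $\Gamma\To\Delta$, read as $\bigwedge\Gamma\To\bigvee\Delta$, is translated by replacing each side by the formula it denotes. The same can be done for other structural connectives denoting ortholattice terms. Structural identifications, such as the associativity of the comma, are absorbed by the semi-analytic rules that replace one side by an equivalent formula with the same variables. After the translation, $\mu$ stands for a whole side of the conclusion. Hence, that side may have several main formulas and arbitrary restrictions on its other formulas.
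\end{rem}

\subsection{Ordered calculi}

In the second reading, used for instance in \cite{FLPS,Kor}, the comma stands for successive Sasaki projections. A \emph{word} is a finite sequence of formulas, and $\Gamma^{\rev}$ is the word $\Gamma$ in reverse order. Define the formula $[\Gamma]$ by $[\,]=1$ and $[\Gamma,\phi]=\pi_\phi([\Gamma])$. Note that $[\phi]$ is equivalent to $\phi$. A word $\Gamma$ is \emph{valid} in $L$ if $[\Gamma]\To0$ is in $L$. By repeated use of (O3),
\begin{equation}\label{word}
\Gamma,\Delta\text{ is valid in }L\quad\text{iff}\quad[\Gamma]\To\neg[\Delta^{\rev}]\text{ is in }L.
\end{equation}
In particular, validity is invariant under reversal, and the word $\Gamma,\neg\psi$ expresses the sequent $[\Gamma]\To\psi$. Thus, it is enough to work with words. An \emph{ordered calculus} is a set of rules on words, whose contexts $\tGamma,\tDelta$ stand for arbitrary words. It is \emph{for} $L$ if it proves exactly the words valid in $L$.

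\begin{dfn}\label{ordered}
An \emph{ordered semi-analytic rule} has the conclusion $\tGamma,\Pi,\tDelta$, where all the formulas of the word $\Pi$ have the same variables and either context may be absent. Each premise is either a word without contexts or, up to reversal, has one of the forms
\[
\tGamma,\Sigma,\tDelta\qquad\qquad\tGamma,\Sigma\qquad\qquad\Sigma,\tDelta
\]
where $V(\Sigma)\subseteq V(\Pi)$ and only the contexts of the conclusion are used. An ordered calculus is \emph{semi-analytic} if it consists of such rules and possibly the rule of reversal.
\end{dfn}

\begin{exam}
The axiom $\tGamma,\phi,\neg\phi,\tDelta$ and the following rules are ordered semi-analytic. The first is the right rule for the Sasaki implication.
\[
\frac{\tGamma,\phi,\neg\psi}{\tGamma,\neg(\phi\to\psi)}\qquad
\frac{\phi,\tDelta\quad\ \psi,\tDelta}{\phi\vee\psi,\tDelta}\qquad
\frac{\tGamma,\phi,\phi,\tDelta}{\tGamma,\phi,\tDelta}\qquad
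\frac{\tGamma,\tDelta\quad\ \tGamma,\phi,\tDelta}{\tGamma,\neg\phi,\tDelta}
\]
\end{exam}

\begin{exam}\label{non}
The unrestricted cut is not semi-analytic. Definition \ref{twosided} also does not, in general, cover rules that put a context and an active formula on the same side of a premise, such as a cut with additional formulas on both sides. Definition \ref{ordered} does not cover the exchange of two commuting formulas with different variables. Labelled calculi and hypersequent calculi are outside both definitions.
\end{exam}

\section{Craig Interpolation Property}

In this section, we show that both kinds of calculi force the CIP. Note that if $G$ is a calculus for $L$, then every instance of a rule of $G$ preserves validity in $L$, since validity and provability coincide. As in \cite{AJ}, we apply this observation to the instances in which interpolants are substituted for the contexts.

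\begin{thm}\label{maehara1}
If a quantum logic $L$ has a two-sided semi-analytic calculus, then it has the CIP.
\end{thm}
\begin{proof}
We find an interpolant by induction on the proof. There are three cases.

$(i)$ For a focused axiom, take the side with the smaller set of variables.

$(ii)$ Suppose that $\phi\To\psi$ is obtained by a converse rule. Let $\theta$ be an interpolant for the premise $\psi\To\phi$. Then, $\psi\leq\theta\leq\phi\leq\psi$ holds in $\calV_L$. Hence, the three formulas are equivalent, and $\theta$ is also an interpolant for the conclusion.

$(iii)$ Suppose that the last rule is left semi-analytic, with $\chi_i$ substituted for $X_i$. The case of a right rule is dual. Let $\theta_{ir}$ be an interpolant for the premise containing $\mu_{ir}$. Set $\theta_i=\bigvee_r\theta_{ir}$ if $X_i$ is positive, and $\theta_i=\bigwedge_r\theta_{ir}$ if $X_i$ is negative. Then, $L$ contains
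\[
\begin{array}{lll}
\mu_{ir}\To\theta_i\ \text{ for all }r,\quad&\theta_i\To\chi_i,\quad&\text{if $X_i$ is positive},\\[2pt]
\theta_i\To\mu_{ir}\ \text{ for all }r,&\chi_i\To\theta_i,&\text{if $X_i$ is negative}.
\end{array}
\]
Set $\theta=F(\theta_1,\dots,\theta_n)$. Apply the rule with $\theta_i$ in place of $X_i$. Its premises are the sequents in the left column and the unchanged side premises. Hence, $\mu\To\theta$ is in $L$. By the right column and the polarity of the contexts, $\theta\To F(\chi_1,\dots,\chi_n)$ is in $L$.

Finally, each variable of $\theta$ occurs in some $\theta_{ir}$, and hence in both $\mu_{ir}$ and $\chi_i$. As $V(\mu_{ir})\subseteq V(\mu)$ and $X_i$ occurs in $F$, it occurs on both sides of the conclusion.
\end{proof}

\begin{rem}\label{converse}
The converse of Theorem \ref{maehara1} also holds. If $L$ has the CIP, then the focused axioms that belong to $L$ and the cuts satisfying $V(\chi)\subseteq V(\phi)$ form a calculus for $L$. Therefore, refuting the CIP is necessary in order to exclude all two-sided semi-analytic calculi.
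\end{rem}

\begin{thm}\label{maehara2}
If a quantum logic $L$ has an ordered semi-analytic calculus, then it has the CIP.
\end{thm}
\begin{proof}
Call $\theta$ an \emph{interpolant for the split} $\Lambda\mid\Omega$ of the word $\Lambda,\Omega$ if $[\Lambda]\To\theta$ is in $L$, the word $\theta,\Omega$ is valid, and $V(\theta)\subseteq V(\Lambda)\cap V(\Omega)$. We show by induction on the proof that every split of a provable word has an interpolant. The split $\phi\mid\neg\psi$ then gives the CIP.

By \eqref{word}, $\theta$ is an interpolant for $\Lambda\mid\Omega$ iff $\neg\theta$ is one for $\Omega^{\rev}\mid\Lambda^{\rev}$. This handles the rule of reversal and the reversed premises. If $\Lambda$ or $\Omega$ is empty, take $1$ or $0$, respectively. Now, let $\Gamma,\Pi,\Delta$ be the conclusion of an instance of an ordered semi-analytic rule. There are three cases.

$(i)$ The split is $\Gamma_1\mid\Gamma_2,\Pi,\Delta$, where $\Gamma=\Gamma_1,\Gamma_2$ and $\Gamma_1$ is non-empty. Split each premise containing the context $\tGamma$ after $\Gamma_1$, and let $\theta$ be the conjunction of the resulting interpolants. Then, $[\Gamma_1]\To\theta$ is in $L$. By \eqref{word}, these premises remain valid if $\Gamma_1$ is replaced by $\theta$. Apply the rule with $\theta,\Gamma_2$ in place of $\tGamma$. The other premises are unchanged, so $\theta,\Gamma_2,\Pi,\Delta$ is valid. The variable condition follows from the inclusions $V(\Sigma)\subseteq V(\Pi)$.

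$(ii)$ The split is $\Gamma,\Pi,\Delta_1\mid\Delta_2$. This is symmetric to $(i)$ under reversal.

$(iii)$ The split is $\Gamma,\Pi_1\mid\Pi_2,\Delta$, where $\Pi_1$ and $\Pi_2$ are non-empty. We already have an interpolant $\theta_0$ for $\Gamma\mid\Pi,\Delta$. Set $\theta=[\theta_0,\Pi_1]$. Each Sasaki projection is monotone, so $[\Gamma,\Pi_1]\To\theta$ is in $L$. As $\theta_0,\Pi_1,\Pi_2,\Delta$ is valid, so is $\theta,\Pi_2,\Delta$, by \eqref{word}. The variable condition follows from $V(\Pi_1)=V(\Pi_2)=V(\Pi)$.
\end{proof}

\section{Applications}

We now collect the consequences. By the logic of a class of orthomodular lattices, we mean the logic of the variety that the class generates.

\begin{cor}\label{main}
Each of the following logics lacks the CIP, and has neither a two-sided nor an ordered semi-analytic calculus:
\begin{itemize}
\item[$(i)$] $\OML$, and every quantum logic contained in the logic of $\LQ$;
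\item[$(ii)$] $\MOL$, and every quantum logic extending it, except $\CPC$;
\item[$(iii)$] every quantum logic of bounded height, except $\CPC$;
\item[$(iv)$] the logic of the closed subspaces of a real, complex or quaternionic Hilbert space of any finite or infinite dimension at least $2$;
\item[$(v)$] the logic of the projection lattices of any class of von Neumann algebras that are not all commutative.
\end{itemize}
\end{cor}
\begin{proof}
By Theorems \ref{maehara1} and \ref{maehara2}, it is enough to refute the CIP. Part $(i)$ follows from Theorems \ref{valid} and \ref{rational}. Parts $(ii)$ and $(iii)$ are Theorems \ref{modular} and \ref{height}.

For $(iv)$, dimension $2$ is covered by $(iii)$. In higher dimensions, extension of scalars embeds $\LQ$ in the interval below a three-dimensional subspace. Hence, $(i)$ applies, by (O2).

For $(v)$, suppose first that an algebra in the class has three non-zero, orthogonal and equivalent projections. Then, one of its corners contains a unital copy of $M_3(\mathbb{C})$. Thus, $\LQ$ embeds in an interval of its projection lattice, and $(i)$ applies. Otherwise, by the type decomposition, every algebra in the class is a direct sum of algebras of types $\mathrm{I}_1$ and $\mathrm{I}_2$. Such an algebra is finite, so its projection lattice is modular. As the class contains a non-commutative algebra, its logic is not $\CPC$, and $(ii)$ applies.
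\end{proof}

As $\CPC$ has the CIP, Remark \ref{converse} gives a complete classification for three families.

\begin{cor}
Let $L$ be a quantum logic that extends $\MOL$, or has bounded height, or is the logic of a class of von Neumann algebras. Then, $L$ has the CIP iff it has a two-sided semi-analytic calculus iff $L=\CPC$.
\end{cor}

\section{Conclusion and future work}

We proved that orthomodular logic does not have the CIP, and that the same holds for the non-classical modular, bounded-height and operator-algebraic quantum logics. As a result, no set of semi-analytic rules, converse rules and focused axioms can turn a cut-free calculus for orthologic into a calculus for $\OML$. More precisely, the proof of Theorem \ref{maehara1} shows that if these rules preserve validity in $\OML$, they cannot prove $(\star)$.

We leave two questions open. The first is whether $\CPC$ is the only quantum logic with the CIP. A further example would have a variety that is not modular, is not generated by lattices of bounded height, and omits $\LQ$. The second is whether $\OML$ has a useful calculus with the rules of Example \ref{non}. Our proof of $(\star)$ makes a case distinction on $(e\wedge p)\vee(\neg e\wedge q)$, a formula that combines the private variables of the two sides. This makes $(\star)$ a short test for any proposed calculus.

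\end{document}
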